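\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\idd}{i\partial\overline{\partial}}
\newcommand{\cal}[1]{\mathcal{#1}}
\newcommand{\scr}[1]{\mathscr{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lih}{L\otimes\scr{I}(h)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

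\begin{document}
\title[Decomposition of higher direct images]
{Decomposition of higher direct images for pseudo-effective line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of higher direct images of adjoint bundles, twisted by a pseudo-effective line bundle and its multiplier ideal, for every holomorphic map from a compact K\"ahler manifold to a complex torus. The metric may have arbitrary singularities. Each such sheaf is a direct sum of flat twists of pullbacks of ample $M$-regular sheaves, and its cohomology jump loci are finite unions of translates of subtori. Thus the theorems of Green--Lazarsfeld and Chen--Jiang hold without an underlying variation of Hodge structure. We deduce an extension theorem for pluri-adjoint sections from general Albanese fibers and, over abelian varieties, the decomposition of pluri-adjoint direct images.
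\end{abstract}

\maketitle

\section{Introduction}

The semi-positivity of direct images of canonical bundles was discovered through Hodge theory \cite{Gri70,Fuj78,Kol86}. It was extended to twists by smooth Hermitian bundles in \cite{Ber09,MT08}, and to twists by singular ones in \cite{PT18,HPS18,IMW24}. For the higher direct images $R^qf_*(K_{X/Y}\otimes\lih)$, Watanabe \cite{Wat26} recently proved Nakano semi-positivity when $h$ has analytic singularities, and Qing, Zhou and Zhu \cite{QZZ26} treat general singular metrics. Applications usually need more than the sign of the curvature. One wants to know in which directions the positivity fails to be strict, and whether it produces sections. Over an arbitrary base, these sheaves need not be semi-ample even for trivial $L$ \cite{CD17}.

Over a complex torus, generic vanishing theory answers both questions when $L$ is trivial. Green and Lazarsfeld \cite{GL87,GL91} proved that the cohomology jump loci of $K_X$ are unions of translates of subtori and bounded their dimensions; see also \cite{Hac04}. Chen and Jiang \cite{CJ18} found that, for a generically finite map to an abelian variety, $f_*K_X$ splits into twisted pullbacks of ample sheaves. Pareschi, Popa and Schnell \cite{PPS17} proved this for all $R^qf_*K_X$ in the K\"ahler setting using Hodge modules, and Villadsen \cite{Vil22} gave a proof in the projective case using variations of Hodge structure. For projective varieties, the decomposition is also known for pluricanonical bundles \cite{LPS20} and klt pairs \cite{Men21,Jia22}.

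These decomposition theorems rest on Hodge theory, directly or through branched covers, and a general semi-positive metric gives rise to neither. For metric twists, Mourougane \cite{Mou99} extended the theory of Green and Lazarsfeld to smooth metrics, and Fujino and Matsumura \cite[Theorems E and F]{FM21} proved the dimension bounds for singular metrics and maps to abelian varieties. To our knowledge, the linearity of the jump loci was not known for general singular metrics, and the decomposition was not known even for smooth ones. We prove both.

For a coherent sheaf $\cal E$ on a compact complex torus $T$, put
\[
V^i_r(\cal E):=\{P\in\Pic^0(T)\mid h^i(T,\cal E\otimes P)\geq r\},\qquad V^i(\cal E):=V^i_1(\cal E).
\]
The sheaf $\cal E$ is a \textit{GV-sheaf} if $\codim V^i(\cal E)\geq i$ for all $i\geq1$, and is \textit{$M$-regular} if $\codim V^i(\cal E)>i$ for all $i\geq1$. Elements of $\Pic^0$ are called \textit{flat line bundles}.

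\begin{mainthm}
Let $f:X\longrightarrow T$ be a holomorphic map from a compact K\"ahler manifold to a compact complex torus. Let $h$ be a singular Hermitian metric with semi-positive curvature current on a holomorphic line bundle $L$ over $X$. For every $q\geq0$, the sheaf $\cal F=R^qf_*(K_X\otimes\lih)$ has the following properties:
\begin{itemize}
\item[(A)] It is a GV-sheaf, and each $V^i_r(\cal F)$ is a finite union of translates of subtori.
\item[(B)] There is a finite decomposition
\[
\cal F\cong\bigoplus_\nu\, p_\nu^*\cal G_\nu\otimes P_\nu,
\]
where $p_\nu:T\longrightarrow T_\nu$ is a surjective homomorphism of tori with connected fibers, $P_\nu$ is a flat line bundle, and $\cal G_\nu$ is an ample $M$-regular sheaf on $T_\nu$ with projective support.
\item[(C)] It is a quotient of a finite direct sum of flat line bundles.
\end{itemize}
\end{mainthm}

No assumption is made on the singularities of $h$ or of $f$. If $f$ is surjective, then $\cal F$ is the sheaf studied in \cite{Wat26}, since $K_{X/T}\cong K_X$. Property (B) says that its positivity degenerates only along subtori, and that the degenerate part splits off. Property (C) says that it is globally generated up to flat twists. Applying the theorem to Albanese maps gives the following.

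\begin{corollary}\label{cor:albanese}
Let $X$, $L$ and $h$ be as above, and let $a$ be the Albanese map of $X$.
\begin{itemize}
\item[(1)] For $j\geq0$ and $r\geq1$, the set of $P\in\Pic^0(X)$ with $h^j(X,K_X\otimes\lih\otimes P)\geq r$ is a finite union of translates of subtori. Its codimension is at least $j-\dim X+\dim a(X)$.
\item[(2)] Let $g:X\longrightarrow Y$ be a holomorphic map to a compact K\"ahler manifold. There is a morphism from a finite direct sum of flat line bundles to $R^qg_*(K_X\otimes\lih)$ that is surjective at every point of $Y$ isolated in its Albanese fiber.
\end{itemize}
\end{corollary}

Because arbitrary singularities are allowed, the Main Theorem also applies to metrics with minimal singularities. This gives results for powers of adjoint bundles.

\begin{theorem}\label{thm:pluri}
In the situation of the Main Theorem, assume that $\scr I(h)=\cal O_X$. Let $m\geq1$ and $M=(K_X\otimes L)^{m}$.
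\begin{itemize}
\item[(1)] Each $V^0_r(f_*M)$ is a finite union of translates of subtori.
\item[(2)] There are flat line bundles $P_1,\ldots,P_s$ on $T$ such that the restriction map
\[
\bigoplus_{i=1}^s H^0(X,M\otimes f^*P_i)\longrightarrow H^0(X_z,M|_{X_z})
\]
is surjective for general $z\in f(X)$, where $X_z=f^{-1}(z)$.
\item[(3)] If $T$ is an abelian variety, then $f_*M$ has properties $\mathrm{(A)}$--$\mathrm{(C)}$. In particular, if $K_X\otimes L$ is $f$-semi-ample, then it has a smooth Hermitian metric with semi-positive curvature.
\end{itemize}
\end{theorem}

Part (3) extends the decompositions of \cite{LPS20,Men21,Jia22} to transcendental boundaries. We do not know whether it holds for all complex tori. In those papers and in \cite{PPS17}, the $P_\nu$ are moreover torsion. This is false in our setting, as the case of $X=T$ and a flat $L$ shows, and we do not reprove it for trivial $L$.

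The metric hypothesis cannot be replaced by nefness. Let $E$ be the non-split extension of $\cal O$ by $\cal O$ on an elliptic curve, let $X=\mathbb P(E)$, and let $L=\cal O_X(3)$. Then $L$ is nef, but $f_*(K_X\otimes L)\cong E$ is indecomposable of rank two and is not $M$-regular, so (B) fails. For counterexamples with log canonical boundaries, see \cite{BA26}.

Our starting point, as in \cite{Wat26}, is the extension of Takegoshi's harmonic theory \cite{Tak95} to singular metrics by Qing and Zhou \cite{QZ26}. It identifies higher direct images with sheaves of parallel holomorphic forms. The main observation is that, for a holomorphic $1$-form $\theta$, the cup product with $\ol\theta$ has an adjoint which is again a morphism of coherent sheaves, namely the wedge product with $\theta$. Hence kernels and images of cup products are direct summands. This takes the place of the semisimplicity of polarized Hodge modules.

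Section~\ref{sec:harmonic} establishes the adjunction. Section~\ref{sec:subtori} uses it to split off the top direct image along a subtorus, and Section~\ref{sec:jump} uses it to compute the jump loci from the derivative complex of \cite{GL87,GL91}. The Main Theorem then follows by an induction in the spirit of \cite{CJ18,Vil22}. The proof of Theorem~\ref{thm:pluri} also uses ideas of \cite{PS14,LPS20}.

\section{Preliminaries}

\subsection{Set-up}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$. Locally $h=e^{-\varphi}$ with $\varphi$ plurisubharmonic, and we put
\[
\cal K:=K_X\otimes\lih .
\]
Let $\scr L^j$ be the sheaf of $L$-valued $(n,j)$-forms $u$ such that $u$ and $\dbar u$ are locally $L^2$ with respect to $h$. Then $(\scr L^\bullet,\dbar)$ is a fine resolution of $\cal K$ \cite{Dem93}. For $L$-valued forms we write $\{u,\sigma\}:=u\wedge\ol\sigma\,e^{-\varphi}$, and we set $c_d:=i^{d^2}$. Flat line bundles always carry their flat unitary metrics, so twisting $L$ by one of them changes neither the curvature nor the multiplier ideal.

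\begin{definition}
For a compact complex torus $T$, let $\cal C(T)$ be the class of direct summands of the sheaves $R^qf_*\cal K$, where $X$, $f:X\longrightarrow T$, $(L,h)$ and $q$ are arbitrary.
\end{definition}

This class is stable under twisting by flat line bundles and by ample line bundles. We shall prove (A)--(C) for all its members.

\subsection{Complex tori}

We write $\wh T:=\Pic^0(T)$. For $\theta\in H^0(T,\Omega^1_T)$, let $P_\theta$ be the trivial smooth line bundle with the holomorphic structure $\dbar+\ol\theta$. The map $\ol\theta\mapsto P_\theta$ is the universal covering of $\wh T$.

A \textit{quotient map} is a surjective homomorphism $p:T\longrightarrow T''$ of tori with connected kernel. The subtori of $\wh T$ of codimension $k$ are exactly the images $p^*\wh{T''}$, where $p$ is a quotient map with $k$-dimensional kernel. We use the following standard results.

\begin{itemize}
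\item[(T1)] If a bounded complex $C$ with coherent cohomology on $T$ satisfies $H^\bullet(T,C\otimes P)=0$ for all $P\in\wh T$, then $C$ is exact \cite{Muk81,BBP07}. If $\cal E$ is a coherent sheaf on an abelian variety and $\bigcup_iV^i(\cal E)$ is finite, then $\cal E$ is locally free with $c_1(\cal E)=0$ \cite{Muk81}.
\item[(T2)] Let $p$ be a quotient map with $k$-dimensional kernel. Relative duality \cite{RRV71} gives bijections $\Hom(\cal E,p^*\cal G)\cong\Hom(R^kp_*\cal E,\cal G)$, functorial in the coherent sheaves $\cal E$ and $\cal G$.
\item[(T3)] Let $\Lambda$ be a line bundle on a torus with a nonzero section. There is a subtorus $K$, depending only on $c_1(\Lambda)$, such that $\Lambda|_K$ is trivial and the quotient by $K$ is an abelian variety \cite[Chapter 3]{BL04}.
\item[(T4)] An $M$-regular sheaf on an abelian variety is a quotient of a finite direct sum of flat line bundles \cite[Proposition 2.13]{PP03}, and it is ample \cite[Corollary 3.2]{Deb06}.
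\item[(T5)] A GV-sheaf $\cal E$ on an abelian variety satisfies $V^i(\cal E)\subset V^0(\cal E)$ for all $i$. A coherent sheaf $\cal E$ is a GV-sheaf if there is an $m\geq1$ such that $H^i(A,\mu^*\cal E\otimes H^m)=0$ for all $i>0$, all isogenies $\mu:A\longrightarrow T$, and all ample $H$ on $A$. See \cite[Corollaries 3.1 and 3.2]{Hac04}.
\end{itemize}

\section{Harmonic theory and cup products}\label{sec:harmonic}

\subsection{Parallel forms}

For an open set $W\subset X$, let $\cal P^q(W)$ be the space of
\[
\sigma\in H^0(W,\Omega_X^{n-q}\otimes\lih)\qquad\text{such that}\qquad\partial\sigma=\partial\varphi\wedge\sigma .
\]
The equation is an identity of forms with locally integrable coefficients. We call such forms \textit{parallel}. The following theorem is due to Takegoshi \cite{Tak95} for smooth metrics, and to Demailly--Peternell--Schneider \cite{DPS01} and Wu \cite{Wu21} for compact $W$.

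\begin{theorem}[{\cite[Theorems 1.1 and 3.3]{QZ26}; cf. \cite[Theorem 3.1]{Wat26}}]\label{thm:QZ}
Let $W\subset X$ be a holomorphically convex open set with a smooth plurisubharmonic exhaustion function $\Phi$. The space $\{\sigma\in\cal P^q(W)\mid\partial\Phi\wedge\sigma=0\}$ is independent of $\Phi$, and $\sigma\mapsto[\omega^q\wedge\sigma]$ maps it isomorphically onto $H^q(W,\cal K)$.
\end{theorem}

Let $g:X\longrightarrow Y$ be a holomorphic map to a compact complex manifold. Define a sheaf $\cal P^q_g$ on $Y$ by
\[
\cal P^q_g(U):=\{\sigma\in\cal P^q(g^{-1}(U))\mid g^*\eta\wedge\sigma=0\text{ for all local holomorphic $1$-forms $\eta$ on $U$}\}.
\]
It is an $\cal O_Y$-module by the Leibniz rule. The next statement is the version of the theorems of Koll\'ar \cite{Kol86} and Takegoshi \cite{Tak95} that we need.

\begin{corollary}\label{cor:sheaf}
The following hold.
\begin{itemize}
\item[(1)] The map $\sigma\mapsto[\omega^q\wedge\sigma]$ is an isomorphism $\cal P^q_g\cong R^qg_*\cal K$.
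\item[(2)] The sheaf $R^qg_*\cal K$ is a module over the reduced space $g(X)$. It has no nonzero local section supported on a nowhere dense analytic subset of $g(X)$. It vanishes for $q>n-\dim g(X)$.
\item[(3)] The maps $\sigma\mapsto\omega^q\wedge\sigma$ define a quasi-isomorphism $\bigoplus_q\cal P^q_g[-q]\longrightarrow g_*\scr L^\bullet$. In particular, $Rg_*\cal K\cong\bigoplus_qR^qg_*\cal K[-q]$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $U$ be a unit ball with coordinates $y$. Apply Theorem~\ref{thm:QZ} on $g^{-1}(U)$ to $\Phi=-g^*\log(1-|y|^2)$ and to $\Phi+g^*|y_j|^2$. A form in the resulting space satisfies $g^*(\ol y_j\,dy_j)\wedge\sigma=0$, and hence $g^*dy_j\wedge\sigma=0$, for every $j$. Conversely, these equations imply $\partial\Phi\wedge\sigma=0$. This proves (1), and (3) follows at once.

The first two assertions of (2) hold because $\cal P^q_g\subset g_*(\Omega^{n-q}_X\otimes L)$. For the last one, note that a nonzero form annihilated by $d$ independent $1$-forms has degree at least $d$.
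\end{proof}

\subsection{Integration by parts}

For normal crossing singularities, identities of the following kind are proved in \cite[\S\S4 and 6]{Wat26} by computing vanishing orders. In general we use an energy estimate, in the manner of the Skoda--El Mir theorem.

\begin{lemma}\label{lem:stokes}
Let $W\subset X$ be open, $q\geq1$ and $\sigma\in\cal P^q(W)$. If $w\in\scr L^{q-1}(W)$ has compact support, then $\int_W\{\dbar w,\sigma\}=0$.
\end{lemma}

\begin{proof}
By a partition of unity, we may work in a coordinate ball on which $\varphi\leq0$. Norms are taken with respect to the Euclidean form $\omega_0$. Choose a test function $\rho\geq0$ equal to $1$ on $\supp w$. Constants below are independent of the integer $k\geq1$.

For $t\leq0$, put $G(t)=\max(1+t/k,0)^2$ and $F(t)=e^{-t}G(t)$. Then $F+F'=e^{-t}G'$ and $G^2\leq kG'/2$. The function $F$ is $C^1$ and Lipschitz, and $\varphi\in W^{1,1}_{loc}$, so the chain rule applies to $F(\varphi)$. The form $\rho^2F(\varphi)\,\sigma\wedge\ol{\partial\sigma}\wedge\omega_0^{q-1}$ has type $(n-1,n)$. Since $\partial\varphi\wedge\sigma=\partial\sigma$, its differential is
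\[
\rho^2G'(\varphi)e^{-\varphi}\,\partial\sigma\wedge\ol{\partial\sigma}\wedge\omega_0^{q-1}
+2\rho\, G(\varphi)e^{-\varphi}\,\partial\rho\wedge\sigma\wedge\ol{\partial\sigma}\wedge\omega_0^{q-1}.
\]
This has integral zero. Hence the finite quantity $I_k:=\int\rho^2G'(\varphi)|\partial\sigma|^2e^{-\varphi}$ satisfies
\[
I_k\leq C\int\rho\, G(\varphi)|\sigma||\partial\sigma|e^{-\varphi}
\leq C\,I_k^{1/2}\Big(k\int_{\supp\rho}|\sigma|^2e^{-\varphi}\Big)^{1/2}.
\]
Thus $I_k\leq Ck$. Since $G'\geq1/k$ on $[-k/2,0]$, we obtain
\begin{equation}\label{eq:energy}
\int_{\supp w\,\cap\,\{\varphi\geq-k/2\}}|\partial\sigma|^2e^{-\varphi}\leq Ck^2 .
\end{equation}

Choose a smooth function $0\leq\chi\leq1$ with $\chi=0$ on $(-\infty,-1/2]$ and $\chi=1$ on $[-1/4,0]$. Put $\tau_k=\chi(\varphi/k)e^{-\varphi}\ol\sigma$. Using $\partial\varphi\wedge\sigma=\partial\sigma$ again, we find
\[
\dbar\tau_k=k^{-1}\chi'(\varphi/k)\,e^{-\varphi}\,\ol{\partial\sigma}.
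\]
Both $\tau_k$ and $\dbar\tau_k$ are locally bounded, while $w$ and $\dbar w$ are $L^2$. Mollifying $w$ gives $\int\dbar w\wedge\tau_k=\pm\int w\wedge\dbar\tau_k$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\Big|\int w\wedge\dbar\tau_k\Big|\leq C\Big(\int_{\{\varphi\leq-k/4\}}|w|^2e^{-\varphi}\Big)^{1/2}\longrightarrow0 .
\]
On the other hand, $\int\dbar w\wedge\tau_k\longrightarrow\int\{\dbar w,\sigma\}$ by dominated convergence.
\end{proof}

\subsection{Adjoints of cup products}

Keep the map $g:X\longrightarrow Y$, and write $\cal R^j:=R^jg_*\cal K$. For a section $a$ of $\cal R^j$ over a coordinate ball $U$, let $\sigma_a\in\cal P^j_g(U)$ be the corresponding parallel form. For $0\leq\chi\in C^\infty_c(U)$, define
\[
(a,b)_\chi:=c_{n-j}\int_{g^{-1}(U)}g^*\chi\,\{\omega^j\wedge\sigma_a,\sigma_b\}.
\]
This is a semi-positive Hermitian form. If $(a,a)_\chi=0$ for all $\chi$, then $a=0$. We extend these forms to finite direct sums of the sheaves $\cal R^j$. Two morphisms $u$ and $u^*$ between such sums are called \textit{adjoint} if $(ua,b)_\chi=(a,u^*b)_\chi$ for all $U$, $\chi$, $a$ and $b$.

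Let $\theta$ be a holomorphic $1$-form on $X$. It is closed, so $\sigma\mapsto\theta\wedge\sigma$ defines an $\cal O_Y$-linear map $\cal P^{j+1}_g\longrightarrow\cal P^j_g$. The cup product with $[\ol\theta]\in H^1(X,\cal O_X)$ is an $\cal O_Y$-linear map $\ol\theta:\cal R^j\longrightarrow\cal R^{j+1}$.

\begin{lemma}\label{lem:adjoint}
The map $\ol\theta:\cal R^j\longrightarrow\cal R^{j+1}$ is adjoint to a nonzero constant multiple of $\theta\wedge\bullet$.
\end{lemma}

\begin{proof}
We first claim that, in the definition of $(a,b)_\chi$, the form $\omega^j\wedge\sigma_a$ may be replaced by any representative of $a$ in $\scr L^j(g^{-1}(U))$. Indeed, $\partial g^*\chi\wedge\sigma_b=0$. Therefore $g^*\chi\{\dbar w,\sigma_b\}=\{\dbar(g^*\chi\, w),\sigma_b\}$, and this has integral zero by Lemma~\ref{lem:stokes}.

Now let $a\in\cal R^j(U)$ and $b\in\cal R^{j+1}(U)$. The class $\ol\theta a$ is represented by $\ol\theta\wedge\omega^j\wedge\sigma_a$. The assertion follows from the claim and the identity
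\[
\{\ol\theta\wedge\omega^j\wedge\sigma_a,\sigma_b\}=(-1)^{n+j}\{\omega^j\wedge\sigma_a,\theta\wedge\sigma_b\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
Let $u:\cal A\longrightarrow\cal B$ and $u^*:\cal B\longrightarrow\cal A$ be adjoint morphisms. Then
\[
\cal B=\Img u\oplus\Ker u^*\qquad\text{and}\qquad\cal A=\Img u^*\oplus\Ker u .
\]
\end{lemma}

\begin{proof}
Put $D=uu^*$. Positivity of the forms $(\cdot,\cdot)_\chi$ gives $\Ker D^2=\Ker D=\Ker u^*$ and $\Img u\cap\Ker u^*=0$. Since $Y$ is compact, $\Hom(\cal B,\cal B)$ is finite-dimensional. Hence $D^lQ(D)=0$ for some $l\geq1$ and some polynomial $Q$ with $Q(0)\neq0$. It follows that $\cal B=\Ker D^l\oplus\Ker Q(D)$. Here $\Ker D^l=\Ker u^*$, and $\Ker Q(D)\subset\Img D\subset\Img u$. This proves the first equality, and the second is symmetric.
\end{proof}

\section{Direct images along subtori}\label{sec:subtori}

Fix $f:X\longrightarrow T$ and a quotient map $p:T\longrightarrow T''$ with $k$-dimensional kernel $T'$. Put $g=p\circ f$, $\cal F^q=R^qf_*\cal K$ and $\cal R^j=R^jg_*\cal K$. Corollary~\ref{cor:sheaf}~(3) gives
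\begin{equation}\label{eq:leray}
\cal R^j=\bigoplus_{a\geq0}R^ap_*\cal F^{j-a}.
\end{equation}
The summand with $a=0$ corresponds to the subsheaf $p_*\cal P^j_f\subset\cal P^j_g$. By \eqref{eq:leray}, the functors $R^ap_*$ send $\cal C(T)$ to $\cal C(T'')$.

Choose $\theta_1,\ldots,\theta_k\in H^0(T,\Omega^1_T)$ restricting to a basis of $H^0(T',\Omega^1_{T'})$. We use the same letters for their pullbacks to $X$. The cup product with a class in $H^1(T,\cal O_T)$ is functorial on the derived category of $T$. Hence $\ol\theta_i$ maps the summand $R^ap_*\cal F^q$ of \eqref{eq:leray} to $R^{a+1}p_*\cal F^q$, by the usual cup product up to sign.

\subsection{Generation in degree zero}

For trivial $L$ and $T''$ a point, the following goes back to Lazarsfeld and Popa \cite{LP10}.

\begin{proposition}\label{prop:generation}
For all $q\geq0$ and $a\geq1$, we have $R^ap_*\cal F^q=\sum_{i=1}^k\ol\theta_i\,R^{a-1}p_*\cal F^q$.
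\end{proposition}

\begin{proof}
Consider $u=(\ol\theta_1,\ldots,\ol\theta_k):(\cal R^{j-1})^{\oplus k}\longrightarrow\cal R^j$. By Lemma~\ref{lem:adjoint}, it has an adjoint $u^*$. The kernel of $u^*$ consists of the forms $\sigma\in\cal P^j_g$ with $\theta_i\wedge\sigma=0$ for all $i$. Since $\Omega^1_T$ is generated by the $\theta_i$ and $p^*\Omega^1_{T''}$, this kernel is $p_*\cal P^j_f$. It is therefore the summand $a=0$ of \eqref{eq:leray}.

The image of $u$ is contained in the sum of the other summands. By Lemma~\ref{lem:split}, it is equal to that sum. Comparing components gives the assertion.
\end{proof}

\subsection{Splitting of the top direct image}

\begin{theorem}\label{thm:splitting}
For every $\cal E\in\cal C(T)$, the sheaf $p^*R^kp_*\cal E$ is a direct summand of $\cal E$.
\end{theorem}

\begin{proof}
Let $\cal E$ be a summand of $\cal F^q$, and consider the composite $\ol\Theta=\ol\theta_1\cdots\ol\theta_k:\cal R^q\longrightarrow\cal R^{q+k}$. It has an adjoint by Lemma~\ref{lem:adjoint}. By Lemma~\ref{lem:split}, the surjection $\cal R^q\longrightarrow\Img\ol\Theta$ has a right inverse.

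Since $R^ap_*=0$ for $a>k$, the map $\ol\Theta$ annihilates all summands of $\cal R^q$ except $p_*\cal F^q$. The operators $\ol\theta_i$ anticommute, so Proposition~\ref{prop:generation} shows that $\Img\ol\Theta=R^kp_*\cal F^q$. Thus $\ol\Theta:p_*\cal F^q\longrightarrow R^kp_*\cal F^q$ is a split surjection. By functoriality, the same is true for $\cal E$.

Put $\cal G=R^kp_*\cal E$, and choose $s:\cal G\longrightarrow p_*\cal E$ with $\ol\Theta\circ s=\mathrm{id}$. Let $\iota:p^*\cal G\longrightarrow\cal E$ be the morphism induced by $s$. The class of $\ol\theta_1\wedge\cdots\wedge\ol\theta_k$ trivializes $R^kp_*\cal O_T$. Hence $\ol\Theta:\cal G\longrightarrow R^kp_*p^*\cal G$ is an isomorphism, and its composite with $R^kp_*\iota$ is $\ol\Theta\circ s=\mathrm{id}$. Therefore $R^kp_*\iota$ is an isomorphism.

By (T2), composition with $\iota$ is then a bijection $\Hom(\cal E,p^*\cal G)\longrightarrow\Hom(p^*\cal G,p^*\cal G)$. The preimage of the identity is a left inverse of $\iota$.
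\end{proof}

\section{Cohomology jump loci}\label{sec:jump}

\subsection{The derivative complex}

\begin{proposition}[{cf. \cite{GL91}}]\label{prop:derivative}
Let $f:X\longrightarrow T$ be holomorphic. For every sufficiently small $\theta\in H^0(T,\Omega^1_T)$ and every $j$, the space $H^j(X,\cal K\otimes f^*P_\theta)$ is isomorphic to the cohomology of
\[
H^{j-1}(X,\cal K)\overset{\ol\theta}{\longrightarrow}H^j(X,\cal K)\overset{\ol\theta}{\longrightarrow}H^{j+1}(X,\cal K).
\]
\end{proposition}

\begin{proof}
The spaces $\scr D^j:=\scr L^j(X)$ are Hilbert spaces for the graph norm. The operators $\dbar$ and $\ol\theta\wedge\bullet$ are bounded on them, and $(\scr D^\bullet,\dbar+\ol\theta\wedge\bullet)$ computes $H^\bullet(X,\cal K\otimes f^*P_\theta)$. Consider the closed subspaces
\[
\scr N^j:=\Big\{u\in\scr D^j\ \Big|\ \int_X\{u,\sigma\}=0\text{ for all }\sigma\in\cal P^j(X)\Big\}.
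\]
By Lemma~\ref{lem:stokes}, we have $\dbar\scr D^{j-1}\subset\scr N^j$. Since $\theta\wedge\cal P^{j+1}(X)\subset\cal P^j(X)$, we also have $\ol\theta\wedge\scr N^j\subset\scr N^{j+1}$.

The pairing $c_{n-j}\int_X\{\omega^j\wedge\sigma,\tau\}$ is positive definite on the finite-dimensional space $\cal P^j(X)$. Hence $\scr D^j=\scr N^j\oplus\omega^j\wedge\cal P^j(X)$. By Theorem~\ref{thm:QZ}, the natural map $H^j(X,\cal K)\longrightarrow\scr D^j/\scr N^j$ is an isomorphism. Consequently $(\scr N^\bullet,\dbar)$ is exact, and $\dbar+\ol\theta\wedge\bullet$ induces the cup product with $\ol\theta$ on the quotient $\scr D^\bullet/\scr N^\bullet$.

It remains to show that $d_\theta:=\dbar+\ol\theta\wedge\bullet$ is exact on $\scr N^\bullet$ for small $\theta$. A finite complex of Hilbert spaces with bounded differential $d$ is exact if and only if $dd^*+d^*d$ is invertible. This condition is open in the operator norm, and it holds for $\theta=0$.
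\end{proof}

\subsection{Linearity and generic vanishing}

\begin{theorem}\label{thm:jump}
Let $\cal E\in\cal C(T)$.
\begin{itemize}
\item[(1)] Every irreducible component of $V^i_r(\cal E)$ is a translate of a subtorus.
\item[(2)] For general $P\in\wh T$, we have $H^i(T,\cal E\otimes P)=0$ for all $i>0$.
\item[(3)] The sheaf $\cal E$ is a GV-sheaf. If it is not $M$-regular, then there are a quotient map $p$ with kernel of dimension $k>0$ and a flat line bundle $P$ such that $R^kp_*(\cal E\otimes P)\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cal E$ be a summand of $R^qf_*\cal K$, and put $h^j(P):=h^j(X,\cal K\otimes f^*P)$.

(1) We first treat an irreducible component $S$ of an analytic set $\Sigma=\{h^j\geq r\}$. Take a point $P\in S$ at which $\Sigma$ is smooth. Proposition~\ref{prop:derivative}, applied to $L\otimes f^*P$, gives
\[
h^j(P\otimes P_{t\theta})=h^j(P\otimes P_\theta)\qquad\text{for small $\theta$ and $0<t\leq1$.}
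\]
Thus, in the linear chart of $\wh T$ centered at $P$, the smooth germ of $S$ is a cone. It is therefore the germ of a complex linear subspace $E$. By the identity theorem, $S\otimes P^{-1}$ contains the image of $E$ in $\wh T$, and hence its closure. This closure is a real subtorus of dimension at most $2\dim S=\dim_{\mathbb R}E$, so it coincides with the image of $E$. It is thus a complex subtorus, and it equals $S\otimes P^{-1}$ because $S$ is irreducible.

Now let $S$ be a component of $V^i_r(\cal E)$. By Corollary~\ref{cor:sheaf}~(3), we can write $h^{i+q}=\alpha+\beta$, where $\alpha(P)=h^i(T,\cal E\otimes P)$ and $\beta$ is also upper semicontinuous in the analytic Zariski topology. Let $\alpha_0$ and $\beta_0$ be their generic values on $S$. Let $S'\supset S$ be a component of $\{h^{i+q}\geq\alpha_0+\beta_0\}$. The generic values of $\alpha$ and $\beta$ on $S'$ are at most $\alpha_0$ and $\beta_0$, so they equal $\alpha_0$ and $\beta_0$. Hence $S'\subset V^i_r(\cal E)$ and $S=S'$. This proves (1).

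(2) Choose $P$ such that all the functions $h^j$ are constant near $P$. By Proposition~\ref{prop:derivative}, every $\ol\theta$ acts by zero on $H^\bullet(X,\cal K\otimes f^*P)$. Apply Proposition~\ref{prop:generation} to $L\otimes f^*P$ with $T''$ a point. It gives $H^i(T,R^qf_*\cal K\otimes P)=0$ for $i>0$.

(3) By (1), a component of $V^i(\cal E)$ of codimension $k$ has the form $P\otimes p^*\wh{T''}$, where $p$ is a quotient map with $k$-dimensional kernel. The sheaves $R^ap_*(\cal E\otimes P)$ belong to $\cal C(T'')$. For general $Q\in\wh{T''}$, part (2) and the Leray spectral sequence give
\[
0\neq H^i(T,\cal E\otimes P\otimes p^*Q)=H^0\big(T'',R^ip_*(\cal E\otimes P)\otimes Q\big).
\]
Hence $R^ip_*(\cal E\otimes P)\neq0$, and so $i\leq k$. If $\cal E$ is not $M$-regular, then some component has $i=k>0$.
\end{proof}

\section{The decomposition}

\subsection{$M$-regular summands}

\begin{proposition}\label{prop:ample}
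Let $\cal G\in\cal C(T)$ be nonzero and $M$-regular. Then $\cal G$ is a sheaf on a translate of an abelian subvariety of $T$. It is ample, and it is a quotient of a finite direct sum of flat line bundles.
\end{proposition}

\begin{proof}
We first show that $r:=\chi(T,\cal G)$ is positive. The set $\Sigma=\bigcup_iV^i(\cal G)$ is nonempty by (T1). If $r$ is not positive, then $\Sigma\neq\wh T$, so $\Sigma$ has a component $S$ of codimension $k\geq1$. Take a general point $P\in S$ and a $k$-dimensional slice transversal to $S$ at $P$. On this slice, the cohomology of the twists of $\cal G$ is computed by a minimal free complex whose terms have ranks $h^i(T,\cal G\otimes P)$. This complex is nonzero and is exact away from $P$. By the acyclicity lemma, its length is at least $k$. Thus $S\subset V^i(\cal G)$ for some $i\geq k$, which contradicts $M$-regularity.

Let $\cal G$ be a summand of $R^qf_*\cal K$, and put $Z=f(X)$. Let $Z^\circ\subset Z$ be the dense open set where $Z$ is smooth and $\cal G$ is locally free over $\cal O_Z$. Let $\mathbf P$ be the Poincar\'e bundle on $T\times\wh T$, and put
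\[
\mathbf P_z:=\mathbf P|_{\{z\}\times\wh T},\qquad\cal V:=\mathrm{pr}_{2*}(\mathrm{pr}_1^*\cal G\otimes\mathbf P).
\]
The sheaf $\cal V$ has rank $r$, and its fiber at a general $P$ is $H^0(T,\cal G\otimes P)$. Each linear form on the fiber of $\cal G$ at $z$ induces an evaluation map $\cal V\longrightarrow\mathbf P_z$.

Fix a general $P$. By Corollary~\ref{cor:sheaf}~(2), a nonzero section of $\cal G\otimes P$ does not vanish identically on $Z^\circ$. We can therefore choose $r$ evaluations, at points $z_1,\ldots,z_r\in Z^\circ$, that are independent on $H^0(T,\cal G\otimes P)$. They remain independent if $z_1$ is replaced by a nearby point $z\in Z^\circ$. Taking determinants, we see that the line bundle
\[
\Lambda_z:=\Big(\bigwedge\nolimits^r\cal V\Big)^*\otimes\mathbf P_z\otimes\mathbf P_{z_2}\otimes\cdots\otimes\mathbf P_{z_r}
\]
on $\wh T$ has a nonzero section for all such $z$.

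These line bundles have the same Chern class. By (T3), they are all trivial on one subtorus $K\subset\wh T$ for which $\wh T/K$ is an abelian variety. Hence $\mathbf P_{z-z_1}|_K$ is trivial. This means that $z-z_1$ lies in the abelian subvariety $A:=\Pic^0(\wh T/K)\subset T$. Since $Z$ is irreducible, $Z\subset z_1+A$.

The restriction map $\wh T\longrightarrow\wh A$ is a surjective homomorphism. Thus $\cal G$ is $M$-regular on $z_1+A$, and flat line bundles on $z_1+A$ extend to $T$. The remaining assertions follow from (T4).
\end{proof}

\subsection{Proof of the Main Theorem}

Let $\cal E\in\cal C(T)$. Property (A) is contained in Theorem~\ref{thm:jump}. We prove (B), with $\cal G_\nu\in\cal C(T_\nu)$, by induction on $\dim T$.

Since $\Hom(\cal E,\cal E)$ is finite-dimensional, $\cal E$ is a finite direct sum of indecomposable members of $\cal C(T)$. We may thus assume that $\cal E$ is indecomposable. If it is $M$-regular, then (B) follows from Proposition~\ref{prop:ample}. Otherwise, Theorem~\ref{thm:jump}~(3) provides a quotient map $p:T\longrightarrow T''$ with kernel of dimension $k>0$, and a flat line bundle $P$, such that $\cal G:=R^kp_*(\cal E\otimes P)\neq0$. By Theorem~\ref{thm:splitting}, $p^*\cal G$ is a direct summand of $\cal E\otimes P$. Hence
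\[
\cal E\cong p^*\cal G\otimes P^{-1}.
\]
Since $\cal G\in\cal C(T'')$ and $\dim T''<\dim T$, the induction hypothesis gives (B). Property (C) follows from (B) and Proposition~\ref{prop:ample}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:albanese}]
(1) The linearity was shown in the proof of Theorem~\ref{thm:jump}~(1). By Corollary~\ref{cor:sheaf}, the set in question is contained in the union of the sets $V^{j-q}(R^qa_*\cal K)$ with $q\leq n-\dim a(X)$. The bound therefore follows from (A).

(2) Let $b$ be the Albanese map of $Y$, and put $\cal M=R^qg_*\cal K$. By Corollary~\ref{cor:sheaf}~(3), $b_*\cal M$ is a summand of $R^q(b\circ g)_*\cal K$, so it satisfies (C). The morphism $b^*b_*\cal M\longrightarrow\cal M$ is surjective at the isolated points of the fibers of $b$.
\end{proof}

\begin{remark}
The proof also applies when $\lih$ is replaced by a vector bundle with a smooth Nakano semi-positive metric. Theorem~\ref{thm:QZ} is then Takegoshi's theorem \cite{Tak95}, and Lemma~\ref{lem:stokes} is the usual integration by parts. Taking $X=T$, we find that every Nakano semi-positive vector bundle on a compact complex torus is a direct sum of flat twists of pullbacks of ample $M$-regular bundles on quotient abelian varieties.
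\end{remark}

\section{Pluri-adjoint bundles}

In this section we prove Theorem~\ref{thm:pluri}. We assume that $\scr I(h)=\cal O_X$, and we put $N=K_X\otimes L$, $M=N^m$ and $Z=f(X)$. We may assume that $\cal M:=f_*M\neq0$. A \textit{weight} on a line bundle is the collection of local weights of a singular metric.

\subsection{Extension from general fibers}

We use two results of Cao \cite{Cao17}, which extend \cite{BP08,OT87} to the K\"ahler setting. Let $\pi:X'\longrightarrow Y$ be a surjective map with connected fibers between compact K\"ahler manifolds, and let $L'$ be a line bundle on $X'$ with a plurisubharmonic weight $\varphi'$.

\begin{itemize}
\item[(E1)] Suppose that $\pi_*((K_{X'/Y}\otimes L')^m)\neq0$ and that $e^{-\varphi'}$ is locally integrable on almost every fiber. Then $(K_{X'/Y}\otimes L')^m$ has a plurisubharmonic weight whose restriction to almost every fiber $F$ is $\sup\{\log|u|^2\mid\int_F|u|^{2/m}e^{-\varphi'}\leq1\}$. Here $u$ ranges over the holomorphic sections on $F$.
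\item[(E2)] On a smooth fiber $F$ with $\varphi'|_F\not\equiv-\infty$, every $L^2$ holomorphic section of $K_{X'}\otimes L'$ extends to an $L^2$ holomorphic section on a neighborhood of $F$.
\end{itemize}

Let $\pi:X'\longrightarrow Y$ be a smooth K\"ahler model of the Stein factorization of $X\longrightarrow Z$, unchanged over a Zariski open subset of $Z$. The map $Y\longrightarrow T$ is generically finite onto its image, so $K_Y$ has a nonzero section $\eta$. By Fubini's theorem, (E1) applies to the pullback of $(L,h)$. Adding $m\log|\pi^*\eta|^2$ to the resulting weight gives a plurisubharmonic weight on $(K_{X'}\otimes L)^m$. It descends to a plurisubharmonic weight $\psi_B$ on $M$, since plurisubharmonic functions extend across analytic sets of codimension two.

In particular, $N$ is pseudo-effective. Let $\psi$ be a plurisubharmonic weight on $N$ with minimal singularities \cite{DPS01}. Thus every plurisubharmonic weight on $N$ is at most $\psi+O(1)$. Equip $N^{m-1}\otimes L$ with the weight $(m-1)\psi+\varphi$, and define
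\[
\cal F:=f_*\big(M\otimes\scr I((m-1)\psi+\varphi)\big)\subset\cal M .
\]
Then $\cal F\in\cal C(T)$.

\begin{proof}[Proof of Theorem~\ref{thm:pluri} $(1)$ and $(2)$]
A section $s$ of $M\otimes f^*P$, with $P$ flat, satisfies $|s|^2\leq Ce^{m\psi}$. Hence $|s|^2e^{-(m-1)\psi-\varphi}\leq C'e^{-\varphi}$ locally, and the right side is integrable. Therefore
\begin{equation}\label{eq:sections}
H^0(T,\cal F\otimes P)=H^0(T,\cal M\otimes P)\qquad\text{for all }P\in\wh T .
\end{equation}
Part (1) now follows from (A).

For almost every $z\in Z$, each $u\in H^0(X_z,M|_{X_z})$ satisfies $|u|^2\leq Ce^{\psi_B}\leq C'e^{m\psi}$ on $X_z$, and $e^{-\varphi}$ is locally integrable on $X_z$. Thus $u$ is $L^2$ for the weight $(m-1)\psi+\varphi$. By (E2), it extends to a local section of $\cal F$. Generic base change then shows that $\cal F=\cal M$ over a dense Zariski open subset of $Z$. Part (2) follows from (C), applied to $\cal F$.
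\end{proof}

\subsection{Decomposition over abelian varieties}

The next lemma adapts an argument of Popa and Schnell \cite{PS14}.

\begin{lemma}\label{lem:bootstrap}
Let $g:X\longrightarrow A$ be a holomorphic map to an abelian variety. Let $P$ be a flat line bundle on $X$ such that $\cal H:=g_*(M\otimes P)\neq0$. Let $H$ be an ample line bundle on $A$, with translation-invariant curvature form $\omega_H$.
\begin{itemize}
\item[(1)] The sheaf $\cal H\otimes H^{m-1}$ has the form $g_*(K_X\otimes L'\otimes\scr I(h'))$ with $h'$ semi-positively curved.
\item[(2)] For every $\varepsilon>0$, there is a weight $\psi_\varepsilon$ on $N$ with $\idd\psi_\varepsilon\geq-\varepsilon g^*\omega_H$ such that $|s|^2e^{-m\psi_\varepsilon}$ is locally bounded for every local section $s$ of $\cal H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $l\geq0$ be the least integer such that $\cal H\otimes H^l$ is a quotient of a finite direct sum of flat line bundles. The corresponding twisted sections $s_i$ define a weight $\psi'=m^{-1}\log\sum|s_i|^2$ on $N$. It satisfies $\idd\psi'\geq-(l/m)g^*\omega_H$, and $|s|^2e^{-m\psi'}$ is locally bounded for every local section $s$ of $\cal H$.

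For an integer $l'\geq(m-1)l/m$, the weight $(m-1)\psi'+\varphi$ induces a semi-positively curved metric $h'$ on $L'=N^{m-1}\otimes L\otimes P\otimes g^*H^{l'}$. As in the proof of \eqref{eq:sections}, we obtain
\[
\cal H\otimes H^{l'}=g_*(K_X\otimes L'\otimes\scr I(h')).
\]
By (C) and the minimality of $l$, we have $l\leq\lceil(m-1)l/m\rceil$. This forces $l\leq m-1$. We may therefore take $l'=m-1$, which proves (1). We also obtain (2) for $\varepsilon=1$.

In general, let $\pi:X_d\longrightarrow X$ and $g_d:X_d\longrightarrow A$ be obtained by base change along multiplication by $d$ on $A$. Then $\pi$ is \'etale and Galois, and $g_d^*\omega_H=d^{-2}\pi^*g^*\omega_H$. Apply the case $\varepsilon=1$ to each component of $X_d$. The maximum of the Galois translates of the resulting weight descends to $X$, and it proves (2) for $\varepsilon=d^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pluri} $(3)$]
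Put $\cal Q=\cal M/\cal F$. We show that $\cal Q=0$.

\medskip
\noindent\textit{Step 1: $\cal M$ and $\cal Q$ are GV-sheaves.}
Let $\mu:A\longrightarrow T$ be an isogeny and let $H$ be ample on $A$. Apply Lemma~\ref{lem:bootstrap}~(1) to each component of $X\times_TA$. By \cite[Theorem D]{FM21}, a sheaf of the form appearing there has no higher cohomology after an ample twist. Hence $H^i(A,\mu^*\cal M\otimes H^m)=0$ for $i>0$, and $\cal M$ is a GV-sheaf by (T5). Since $V^i(\cal Q)\subset V^i(\cal M)\cup V^{i+1}(\cal F)$, so is $\cal Q$.

\medskip
\noindent\textit{Step 2: the quotient on which $N$ is positive.}
Write $\cal F=\bigoplus_\nu p_\nu^*\cal G_\nu\otimes P_\nu$ as in (B), with all $\cal G_\nu\neq0$. Let $T'$ be the identity component of $\bigcap_\nu\Ker p_\nu$. Put $p:T\longrightarrow T''=T/T'$, $g=p\circ f$ and $Z''=g(X)$. The support $Z$ of $\cal F$ is invariant under $T'$, so $Z=p^{-1}(Z'')$.

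Choose an ample line bundle $H_\nu$ on $T_\nu$. Since $\cal G_\nu$ is ample, $\mathrm{Sym}^l\cal G_\nu\otimes H_\nu^{-1}$ is globally generated for large $l$. The morphism $f^*p_\nu^*\cal G_\nu\longrightarrow M\otimes f^*P_\nu^{-1}$ is nonzero. Hence $M^l\otimes f^*(P_\nu^{-l}\otimes p_\nu^*H_\nu^{-1})$ has a nonzero section. The map $T''\longrightarrow\prod_\nu T_\nu$ is finite, so the $H_\nu$ induce an ample line bundle $H$ on $T''$. The product of our sections gives a weight $\psi_+$ on $N$ with $\idd\psi_+\geq\delta g^*\omega_H$ for some $\delta>0$.

We claim that
\begin{equation}\label{eq:push}
p_*(\cal F\otimes P)=p_*(\cal M\otimes P)\qquad\text{for all }P\in\wh T .
\end{equation}
We may assume that the right side is nonzero. By the openness theorem \cite{GZ15}, Skoda's integrability theorem and H\"older's inequality, $e^{-(m-1)t\psi_+-\varphi}$ is locally integrable for some $0<t<1$. Take $\psi_\varepsilon$ from Lemma~\ref{lem:bootstrap}~(2), applied to $g$ and $f^*P$ with $\varepsilon=t\delta$. The weight $(1-t)\psi_\varepsilon+t\psi_+$ is plurisubharmonic, so it is at most $\psi+O(1)$. Every local section $s$ of $p_*(\cal M\otimes P)$ therefore satisfies, locally,
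\[
|s|^2e^{-(m-1)\psi-\varphi}\leq C|s|^2e^{-(m-1)(1-t)\psi_\varepsilon}e^{-(m-1)t\psi_+-\varphi}\leq C'e^{-(m-1)t\psi_+-\varphi}.
\]
This proves \eqref{eq:push}.

\medskip
\noindent\textit{Step 3: $\cal Q$ vanishes over a general point of $Z''$.}
Suppose that $(P\otimes P_\nu)|_{T'}$ is nontrivial for every $\nu$. For all $Q\in\wh{T''}$, we then have $H^0(T,\cal F\otimes P\otimes p^*Q)=0$. By \eqref{eq:sections}, Step 1 and (T5), all cohomology groups of $\cal M\otimes P\otimes p^*Q$ vanish. Hence $Rp_*(\cal M\otimes P)=0$ by (T1).

Let $F$ be the fiber of $p$ over a general point of $Z''$, near which $\cal M$ is flat over $Z''$. By base change, $\cal M|_F$ has nonzero cohomology for only finitely many flat twists. By (T1), it is locally free with $c_1=0$. The sheaf $\cal F|_F$ is a direct sum of flat line bundles, and $\cal F|_F\longrightarrow\cal M|_F$ is generically an isomorphism. Its determinant is a nonzero section of a line bundle with $c_1=0$, so it vanishes nowhere. Thus $\cal Q|_F=0$.

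\medskip
\noindent\textit{Step 4: conclusion.}
By \eqref{eq:push}, the sheaf $p_*(\cal Q\otimes P)$ embeds into $R^1p_*(\cal F\otimes P)$ for every $P\in\wh T$. By Step 3, it is supported on a nowhere dense analytic subset of $Z''$. It is therefore zero, by \eqref{eq:leray} and Corollary~\ref{cor:sheaf}~(2). Hence $V^0(\cal Q)=\emptyset$. Since $\cal Q$ is a GV-sheaf, (T5) and (T1) give $\cal Q=0$. Thus $f_*M=\cal F$ has properties (A)--(C).

Finally, suppose that $N$ is $f$-semi-ample, and choose $m$ such that $f^*f_*M\longrightarrow M$ is surjective. By (C), there are finitely many sections $s_i$ of flat twists of $M$ without common zeros. Then $m^{-1}\log\sum|s_i|^2$ is a smooth plurisubharmonic weight on $N$.
\end{proof}

\end{document}
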